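\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hcurl}{H_{\mathrm{curl}}}

\begin{document}

\title{An elementary proof of uniqueness for Maxwell's equations\\ with Lipschitz parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pichler: Lipschitz electromagnetic parameters with given boundary values are determined by the tangential traces of the electric and magnetic fields at one frequency. Fourier series and a count of lattice points take the place of Carleman estimates, and Maxwell's equations are solved directly, without an augmented system.
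\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain occupied by a medium with permeability $\mu$, permittivity $\varepsilon$ and conductivity $\sigma$. At a frequency $\omega>0$, the electric and magnetic fields obey
\begin{equation}\label{eq:ME}
\nabla\wedge E-i\omega\mu H=0,\qquad \nabla\wedge H+i\omega\gamma E=0,\qquad\text{where }\gamma=\varepsilon+i\sigma/\omega .
\end{equation}
Write $\Hcurl(\Omega)$ for the space of fields $u\in L^2(\Omega)^3$ with $\nabla\wedge u\in L^2(\Omega)^3$, and $\nu$ for the outer unit normal. Such a field has a tangential trace $\nu\wedge u\in H^{-1/2}(\partial\Omega)^3$, characterized by Green's formula (see \cite[Chapter 3]{Monk})
\begin{equation}\label{eq:green}
\langle \nu\wedge u,\varphi\rangle=\int_\Omega \big((\nabla\wedge u)\cdot\varphi-u\cdot(\nabla\wedge\varphi)\big)\,dx,\qquad \varphi\in H^1(\Omega)^3 .
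\end{equation}
The boundary measurements are collected in the \emph{Cauchy data set}
\[
C(\mu,\varepsilon,\sigma;\omega)=\big\{(\nu\wedge E,\nu\wedge H): (E,H)\in\Hcurl(\Omega)^2\text{ solves \eqref{eq:ME} in }\Omega\big\}.
\]
Our purpose is to give a simple proof of the main theorem of Pichler \cite{P}.

\begin{theorem}\label{thm}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\omega>0$. For $j=1,2$, let $\mu_j,\varepsilon_j,\sigma_j$ be Lipschitz functions on $\overline\Omega$ with $\mu_j\ge\mu_o>0$, $\varepsilon_j\ge\varepsilon_o>0$ and $\sigma_j\ge0$. Suppose that $(\mu_1,\varepsilon_1,\sigma_1)=(\mu_2,\varepsilon_2,\sigma_2)$ on $\partial\Omega$ and that
\[
C(\mu_1,\varepsilon_1,\sigma_1;\omega)=C(\mu_2,\varepsilon_2,\sigma_2;\omega).
\]
Then $\mu_1=\mu_2$, $\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$ in $\Omega$.
\end{theorem}

The model for such results is Calder\'on's problem \cite{C} for the conductivity equation, which Sylvester and Uhlmann \cite{SU} solved for smooth conductivities by means of \emph{complex geometrical optics} (CGO) solutions. Haberman and Tataru \cite{HT} reached $C^1$ conductivities by introducing norms adapted to the conjugated Laplacian and estimating the potential on average. Caro and Rogers \cite{CR} treated all Lipschitz conductivities with a convexified Carleman estimate in those norms. Haberman \cite{H15} treated $W^{1,n}$ conductivities for $n=3,4$ by showing, through $L^p$ estimates, that the operator norm of the potential is small on average over rotations and scales. Recent preprints of Chen, Jiang, Liu and Tao \cite{CJLT1,CJLT2} go further, using averaged Hilbert--Schmidt and trace norm bounds.

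For Maxwell's equations the problem was posed in \cite{SIC}. Colton and P\"aiv\"arinta \cite{CP} proved uniqueness in the scattering problem with constant $\mu$, and Ola, P\"aiv\"arinta and Somersalo \cite{OPS} proved it for smooth variable parameters. Ola and Somersalo \cite{OS} embedded \eqref{eq:ME} in an $8\times8$ system related to a matrix Schr\"odinger equation. Caro and Zhou \cite{CZ} combined that reduction with \cite{HT} to handle $C^1$ parameters. The proof of Theorem \ref{thm} in \cite{P} uses the $8\times8$ system, the Carleman estimate of \cite{CR}, the averaged estimate of \cite{HT}, and two families of CGO solutions. It must also show that two auxiliary scalar fields vanish, which is delicate because a Carleman estimate does not single out a unique solution.

The present proof quotes none of these results. We work with Fourier series on a cube and with the exponential
\[
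e^{\tau x_3+isx_2},\qquad \tau^2=s^2-\omega^2,
\]
whose directions stay fixed while the integer $s$ varies. A count of lattice points shows that, for suitable large $s$, a potential which is a derivative of a bounded function is a small perturbation of the conjugated Helmholtz operator. The resulting a priori estimate is then used three times. It makes the conjugated Maxwell operator injective, so that genuine electromagnetic CGO solutions exist by duality. It bounds their remainders. Finally, it supplies the unique continuation argument that ends the proof. Apart from standard facts about Fourier series, Sobolev spaces and Hilbert spaces, we use only \eqref{eq:green} and the extension of Lipschitz functions. The count is specific to dimension three, and it produces only a sequence of values of $s$, which is all that uniqueness requires.

Several ingredients are borrowed. The second order system below is the vector block of the one in \cite{OS}, and for constant $\mu$ it goes back to \cite{CP}; it is read weakly as in \cite{B,CZ}. The shifted lattice is H\"ahner's \cite{Ha96}; see \cite{Ha00} for Maxwell's equations. Our norm is a periodic version of the norm in \cite{HT}. The idea of making an operator norm small by averaging, and the use of logarithmic averages, come from \cite{H15,H18}, and the closest relatives of our Hilbert--Schmidt bound are in \cite{CJLT1,CJLT2}. The comparison of CGO solutions that agree outside the body is in the spirit of Nachman \cite{N}, and the last step follows \cite{CZ,P}. What we add is the elementary selection of $s$ in Proposition \ref{prop:good} and its combination with a direct solution of Maxwell's equations.

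Section \ref{sec:aux} derives the second order system, and Section \ref{sec:int} turns the equality of the Cauchy data into an integral formula. Section \ref{sec:apriori} contains the selection of $s$ and the a priori estimate. The CGO solutions are constructed in Section \ref{sec:cgo}, and Theorem \ref{thm} is proved in Section \ref{sec:unique}.

\section{A second order system for the fields}\label{sec:aux}

Throughout, $B$ is the open unit ball, $\cC=(-\pi,\pi)^3$, $D=(-4,4)^3$, and $\be_1,\be_2,\be_3$ is the standard basis. All dot products and pairings are bilinear.

By a \emph{potential} we mean a distribution $q=G_0+\nabla\cdot G$, where the function $G_0$ and the vector field $G$ are bounded and vanish outside $B$. It acts on $\varphi\in W^{1,1}_{\loc}(D)$ by
\[
\langle q,\varphi\rangle=\int_B (G_0\varphi-G\cdot\nabla\varphi)\,dx .
\]
Mollification of $\varphi$ shows that this does not depend on the choice of $G_0$ and $G$. For $u\in H^1_{\loc}(D)$, the product $qu$ is the distribution $\varphi\mapsto\langle q,u\varphi\rangle$. It is again a potential if $u$ is Lipschitz.

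Let $\gamma=e^{2f}$ and $\mu=e^{2g}$, where $f,g$ are complex Lipschitz functions on $\R^3$ with compact support in $B$. Put $\kappa=\omega e^{f+g}$ and
\[
q^E=\Delta f+\nabla f\cdot\nabla f+\omega^2-\kappa^2,\qquad q^H=\Delta g+\nabla g\cdot\nabla g+\omega^2-\kappa^2 .
\]
With $\nabla^2$ denoting the Hessian, define a $6\times6$ matrix of potentials by
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix} q^EI_3-2\nabla^2f & -2i\nabla\kappa\,\wedge\\[1mm] 2i\nabla\kappa\,\wedge & q^HI_3-2\nabla^2g\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:system}
If $(E,H)\in L^2_{\loc}(D)^6$ solves \eqref{eq:ME} in $D$, then the rescaled field $U=(e^fE,e^gH)$ belongs to $H^1_{\loc}(D)^6$ and satisfies $(\Delta+\omega^2)U=QU$ in $D$.
\end{lemma}

\begin{proof}
Write $U=(X,Y)$, $\alpha=\nabla f$ and $\beta=\nabla g$. Equations \eqref{eq:ME} imply $\nabla\cdot(\gamma E)=\nabla\cdot(\mu H)=0$, so
\begin{equation}\label{eq:first}
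\nabla\wedge X=\alpha\wedge X+i\kappa Y,\quad \nabla\cdot X=-\alpha\cdot X,\quad
\nabla\wedge Y=\beta\wedge Y-i\kappa X,\quad \nabla\cdot Y=-\beta\cdot Y .
\end{equation}
An $L^2_{\loc}$ field whose curl and divergence are in $L^2_{\loc}$ lies in $H^1_{\loc}$, as one sees by cutting off and applying Plancherel's theorem. Hence $X,Y\in H^1_{\loc}(D)^3$. For smooth $f$ and $X$ we have the identity
\[
\nabla\wedge(\alpha\wedge X)+\nabla(\alpha\cdot X)=\alpha\,(\nabla\cdot X)+\alpha\wedge(\nabla\wedge X)-(\Delta f)X+2(\nabla^2f)X .
\]
Since $(\partial_k\alpha_l)X=\partial_k(\alpha_lX)-\alpha_l\partial_kX$, each term depends continuously, as a distribution, on $(\alpha,X)\in L^2_{\loc}\times H^1_{\loc}$. The identity therefore holds in our situation by mollification. By \eqref{eq:first}, the first two terms on its right add up to $-(\alpha\cdot\alpha)X+i\kappa\,\alpha\wedge Y$. Using \eqref{eq:first} again, and $\nabla\kappa=\kappa(\alpha+\beta)$, we find
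\begin{align*}
-\Delta X&=\nabla\wedge(\nabla\wedge X)-\nabla(\nabla\cdot X)=\nabla\wedge(\alpha\wedge X)+\nabla(\alpha\cdot X)+i\nabla\wedge(\kappa Y)\\
&=(\kappa^2-\Delta f-\alpha\cdot\alpha)X+2(\nabla^2f)X+2i\nabla\kappa\wedge Y .
\end{align*}
This is the equation for $X$. The one for $Y$ follows because \eqref{eq:first} is invariant under $(X,Y,f,g)\mapsto(Y,-X,g,f)$.
\end{proof}

\section{Integral formula}\label{sec:int}

Assume the hypotheses of Theorem \ref{thm} and set $\gamma_j=\varepsilon_j+i\sigma_j/\omega$. It suffices to prove that $\gamma_1=\gamma_2$ and $\mu_1=\mu_2$. A dilation preserves the form of \eqref{eq:ME}, with a new value of $\omega$, so we may assume that $\overline\Omega\subset B$.

Since $\operatorname{Re}\gamma_j\ge\varepsilon_o$ and $\mu_j\ge\mu_o$, the principal logarithms $f_j=\frac12\log\gamma_j$ and $g_j=\frac12\log\mu_j$ are Lipschitz on $\overline\Omega$. Extend $f_1,g_1$ to Lipschitz functions with compact support in $B$, and put $f_2=f_1$, $g_2=g_1$ outside $\Omega$. Then $f_2,g_2$ are Lipschitz too, because the parameters agree on $\partial\Omega$. Both media are now of the type considered in Section \ref{sec:aux}, and we denote their potentials by $q^E_j$, $q^H_j$ and $Q_j$.

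\begin{proposition}\label{prop:int}
Let $(E_1,H_1)\in L^2_{\loc}(D)^6$ solve \eqref{eq:ME} in $D$ for the first medium. There is a solution $(E_2,H_2)\in L^2_{\loc}(D)^6$ for the second medium which equals $(E_1,H_1)$ outside $\Omega$. The rescaled fields $U_j=(e^{f_j}E_j,e^{g_j}H_j)$ satisfy
\begin{equation}\label{eq:int}
\langle Q_2U_2-Q_1U_1,\psi\rangle=\int_\Omega (U_2-U_1)\,(\Delta+\omega^2)\psi\,dx\qquad\text{for all }\psi\in C^\infty(\R^3).
\end{equation}
\end{proposition}

\begin{proof}
The restriction of $(E_1,H_1)$ to $\Omega$ lies in $\Hcurl(\Omega)^2$. As the Cauchy data sets are equal, the second medium has a solution $(E_2,H_2)$ in $\Omega$ with the same tangential traces. Extend it by $(E_1,H_1)$ to $D$. By \eqref{eq:green}, the curls of $E_2-E_1$ and $H_2-H_1$ in $D$ are the extensions by zero of their curls in $\Omega$. Since the media agree outside $\Omega$, it follows that $(E_2,H_2)$ is a solution in all of $D$. Lemma \ref{lem:system} gives $(\Delta+\omega^2)(U_2-U_1)=Q_2U_2-Q_1U_1$. Because $U_2-U_1$ is supported in $\overline\Omega$, we may pair this equation with $\psi$, and \eqref{eq:int} results.
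\end{proof}

\section{A priori estimate}\label{sec:apriori}

Call a function on $\R^3$ \emph{antiperiodic} if it is $2\pi$-periodic in $x_1$ and $x_2$ and changes sign under $x_3\mapsto x_3+2\pi$. We use the same word for the restriction of such a function to $D$, and identify the two. The cube $D$ meets no translate $B+2\pi m$ with $m\in\Z^3\setminus\{0\}$. Therefore
\begin{equation}\label{eq:change}
\text{an antiperiodic function on $D$ remains antiperiodic if it is altered inside $B$.}
\end{equation}
Let $\cH$ be the space of antiperiodic functions in $H^1_{\loc}(\R^3)$. Since $\overline{\cC}\subset D$, it contains every antiperiodic function in $H^1_{\loc}(D)$. Antiperiodic functions have Fourier series
\[
u=\sum_{\xi\in\Lambda}\hat u(\xi)e^{i\xi\cdot x},\qquad \Lambda=\Z^3+\tfrac12\be_3 .
\]
For an integer $s\ge2$, put
\[
w_s(\xi)=\big||\xi|^2-s^2\big|+s|\xi_3|,\qquad \|u\|_s^2=\sum_{\xi\in\Lambda}w_s(\xi)|\hat u(\xi)|^2 .
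\]
The weight $w_s$ is even, and $w_s\ge s/2$ on $\Lambda$. For fixed $s$, the norm $\|\cdot\|_s$ is equivalent on $\cH$ to that of $H^1(\cC)$. We write $\|\cdot\|$ for the norm of $L^2(\cC)$, so that $\|u\|\le Cs^{-1/2}\|u\|_s$.

\subsection{Choice of the large parameter}

Given $\delta>0$, we say that $s$ is \emph{$\delta$-good} for a potential $q$ if, for all $u,v\in\cH$ and both signs,
\begin{align}
|\langle q,uv\rangle|&\le\delta\|u\|_s\|v\|_s,\label{eq:goodA}\\
|\langle q,e^{\pm isx_2}v\rangle|&\le\delta\|v\|_s.\label{eq:goodB}
\end{align}
For a matrix of potentials, this is required of every entry.

\begin{proposition}\label{prop:good}
Given finitely many potentials and $\delta>0$, there are arbitrarily large integers $s$ that are $\delta$-good for all of them.
\end{proposition}

\begin{proof}
Consider first one potential $q=G_0+\nabla\cdot G$, and set $\check q(n)=\langle q,e^{in\cdot x}\rangle$. Bessel's inequality for $G_0$ and $G$ gives
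\begin{equation}\label{eq:bessel}
\sum_{n\in\Z^3\cup\Lambda}\frac{|\check q(n)|^2}{(1+|n|)^2}<\infty .
\end{equation}

\emph{Step 1: splitting the frequencies.} Fix an integer $K\ge2$. For $s\ge K$ let
\[
T_s=\big\{\xi\in\Lambda:\ |\xi_3|\le K,\ \big||\xi|-s\big|\le K\big\},\qquad
\Phi(s)=\frac1{s^2}\sum_{\xi,\eta\in T_s}|\check q(\xi+\eta)|^2 .
\]
Put $[u]^2=\sum_\xi(s+|\xi|^2/s)|\hat u(\xi)|^2$. Since $G_0$ and $G$ are bounded,
\begin{equation}\label{eq:trivial}
|\langle q,uv\rangle|\le C\big(\|u\|\,\|v\|+\|\nabla u\|\,\|v\|+\|u\|\,\|\nabla v\|\big)\le C[u][v].
\end{equation}
We have $s+|\xi|^2/s\le 2s+w_s(\xi)/s$. This is at most $5w_s(\xi)$ everywhere on $\Lambda$. Outside $T_s$, where $w_s\ge Ks$, it is at most $3w_s(\xi)/K$.

Write $u=u'+u''$ and $v=v'+v''$, where $u'$ and $v'$ contain the frequencies in $T_s$. We estimate $\langle q,u''v\rangle$ and $\langle q,u'v''\rangle$ by \eqref{eq:trivial}. To the remaining term
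\[
\langle q,u'v'\rangle=\sum_{\xi,\eta\in T_s}\check q(\xi+\eta)\hat u(\xi)\hat v(\eta)
\]
we apply the Cauchy--Schwarz inequality and $w_s\ge s/2$. The result is
\begin{equation}\label{eq:split}
|\langle q,uv\rangle|\le\big(C_qK^{-1/2}+2\Phi(s)^{1/2}\big)\|u\|_s\|v\|_s ,
\end{equation}
with $C_q$ independent of $K$ and $s$.

\emph{Step 2: counting lattice points.} For $h\in\Z^3$, let $N_s(h)$ be the number of pairs $\xi,\eta\in T_s$ with $\xi+\eta=h$. We claim that, for $\lambda\ge K$,
\begin{equation}\label{eq:count}
\sum_{\lambda\le s<2\lambda}N_s(h)\le \frac{C_K\lambda^2}{1+|h|},
\end{equation}
and that the sum vanishes unless $|h|\le6\lambda$. Indeed, if $\xi$ and $h-\xi$ lie in $T_s$ for one of these $s$, then both have length at most $3\lambda$, and their lengths differ by at most $2K$. Hence
\[
|h|\le6\lambda,\qquad |h_3|\le2K,\qquad |\xi_3|\le K,\qquad \big|2h\cdot\xi-|h|^2\big|=\big||\xi|^2-|h-\xi|^2\big|\le12K\lambda .
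\]
Each $\xi$ belongs to at most $2K+1$ of the sets $T_s$, so it suffices to count the possible $\xi$. If $h_1=h_2=0$, then $|h|\le2K$ and there are at most $CK\lambda^2$ of them. Otherwise we may suppose $|h_1|\ge|h_2|$, so that $1+|h|\le CK|h_1|$. There are at most $CK\lambda$ choices of $(\xi_2,\xi_3)$. For each of them, the last inequality above leaves at most $1+12K\lambda/|h_1|\le CK\lambda/|h_1|$ values of $\xi_1$. This proves the claim.

Summing \eqref{eq:count} over those $\lambda\in\{K,2K,4K,\dots\}$ with $\lambda\ge|h|/6$ gives $\sum_{s\ge K}s^{-3}N_s(h)\le C_K(1+|h|)^{-2}$. By \eqref{eq:bessel},
\begin{equation}\label{eq:Phi}
\sum_{s\ge K}\frac{\Phi(s)}{s}=\sum_{h\in\Z^3}|\check q(h)|^2\sum_{s\ge K}\frac{N_s(h)}{s^3}<\infty .
\end{equation}

\emph{Step 3: the linear term.} The numbers $c_n=|\check q(n)|^2/|n|^2$ are summable over $\Lambda$, by \eqref{eq:bessel}. If $n=\xi\pm s\be_2$, then $|\xi|^2-s^2=|n|^2\mp2sn_2$. Expanding $v$ and using the Cauchy--Schwarz inequality, we get
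\begin{equation}\label{eq:linear}
|\langle q,e^{\pm isx_2}v\rangle|^2\le\|v\|_s^2\sum_{n\in\Lambda}\frac{|n|^2c_n}{\big||n|^2-2s|n_2|\big|+s/2}=\|v\|_s^2\,\big(\Psi_0(s)+\Psi(s)\big).
\end{equation}
Here $\Psi_0(s)$ collects the terms with $\big||n|^2-2s|n_2|\big|\ge|n|^2/2$, and $\Psi(s)$ collects the others. The terms of $\Psi_0(s)$ are bounded by $2c_n\min(1,|n|^2/s)$, so $\Psi_0(s)\to0$ by dominated convergence.

For a term of $\Psi(s)$ we have $|n|^2<4s|n_2|$, and hence $0<|n_2|<4s$. With $t_n=|n|^2/(2|n_2|)$, we also have $|s-t_n|<t_n/2$. The denominator of this term is
\[
2|n_2|\,|s-t_n|+s/2\ \ge\ \tfrac18|n_2|\,(1+|s-t_n|),
\]
so the term is at most $32\,s\,c_n/(1+|s-t_n|)$. It follows that
\begin{equation}\label{eq:Psi}
\sum_{s\ge2}\frac{\Psi(s)}{s\log s}\le32\sum_{\substack{n\in\Lambda\\ n_2\ne0}}c_n\sum_{\substack{s\ge2\\ |s-t_n|<t_n/2}}\frac1{(1+|s-t_n|)\log s}\le C\sum_{n\in\Lambda}c_n<\infty .
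\end{equation}
For the second inequality, note that $\log(2+t_n)\le C\log s$ in the inner sum, while the numbers $(1+|s-t_n|)^{-1}$ add up to at most $C\log(2+t_n)$.

\emph{Step 4: choosing $s$.} Fix $K$ so that $C_qK^{-1/2}\le\delta/2$ for each of the given potentials. Let $S(s)$ be the sum of $\Phi(s)+\Psi(s)$ over these potentials. By \eqref{eq:Phi} and \eqref{eq:Psi}, the series $\sum S(s)/(s\log s)$ converges. Since $\sum1/(s\log s)$ diverges, $S(s)\to0$ along a sequence $s\to\infty$. By \eqref{eq:split} and \eqref{eq:linear}, all large members of this sequence are $\delta$-good.
\end{proof}

\subsection{The estimate}

From now on we assume that $s\ge\max(2,2\omega)$, and we put $\tau=\sqrt{s^2-\omega^2}$. Then $\tau\ge s/2$, and the functions $e^{\pm\tau x_3+isx_2}$ are annihilated by $\Delta+\omega^2$.

\begin{proposition}\label{prop:apriori}
Let $Q$ be any $d\times d$ matrix of potentials, and let $s$ be $\delta$-good for $Q$, where $\delta\le1/d$. Suppose that $U\in H^1_{\loc}(D)^d$ solves $(\Delta+\omega^2)U=QU$ in $D$ and, for one choice of sign, has the form
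\[
U=e^{\pm\tau x_3}\big(Ae^{isx_2}+r\big),\qquad A\in\C^d,\quad r\text{ antiperiodic}.
\]
Then $\|r\|_s\le d\delta|A|$. In particular, $U=0$ if $A=0$.
\end{proposition}

\begin{proof}
The remainder $r$ belongs to $\cH^d$ and solves
\[
(\Delta\pm2\tau\partial_3+s^2)\,r=Q\,(Ae^{isx_2}+r)\quad\text{in }D .
\]
The operator on the left has symbol $p(\xi)=s^2-|\xi|^2\pm2i\tau\xi_3$, and $|p|\ge w_s/2$. Take $\chi\in C_c^\infty(D)$ whose translates by $2\pi\Z^3$ sum to one; it necessarily equals one near $\overline B$. Testing the equation with $\chi e^{-i\xi\cdot x}$ gives
\[
(2\pi)^3p(\xi)\hat r(\xi)=\big\langle Q\,(Ae^{isx_2}+r),e^{-i\xi\cdot x}\big\rangle,\qquad\xi\in\Lambda .
\]
Let $v=\sum_\xi |p(\xi)|^{-1}\,\overline{p(\xi)\hat r(\xi)}\,e^{-i\xi\cdot x}$. Then $v\in\cH^d$ and $\|v\|_s=\|r\|_s$, because $w_s$ is even. Multiplying by the coefficients of $v$, summing, and using \eqref{eq:goodA} and \eqref{eq:goodB}, we obtain
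\[
2\|r\|_s^2\le(2\pi)^3\sum_\xi|p(\xi)|\,|\hat r(\xi)|^2=\sum_{k,l=1}^d\big\langle Q_{kl},(A_le^{isx_2}+r_l)v_k\big\rangle\le d\delta\,\big(|A|+\|r\|_s\big)\|r\|_s .
\]
The claim follows since $d\delta\le1$.
\end{proof}

\section{Construction of CGO solutions}\label{sec:cgo}

Let $f,g,\gamma,\mu$ and $Q$ be as in Section \ref{sec:aux}, and fix an $s$ that is $\frac16$-good for $Q$. In this section we continue $f,g,\gamma,\mu$ from $\cC$ to $2\pi\Z^3$-periodic functions, which does not change them in $D$. Define
\[
M(E,H)=\big(\nabla\wedge H+i\omega\gamma E,\ \nabla\wedge E-i\omega\mu H\big),\qquad M_\pm=e^{\mp\tau x_3}Me^{\pm\tau x_3}.
\]
Thus $M_\pm$ arises from $M$ on replacing $\nabla$ by $\nabla\pm\tau\be_3$. The operator $M$ is formally symmetric for the bilinear pairing, so $M_+$ is the transpose of $M_-$.

\begin{lemma}\label{lem:solve}
For every antiperiodic $J\in L^2_{\loc}(\R^3)^6$ there is an antiperiodic $R\in L^2_{\loc}(\R^3)^6$ with $M_+R=J$.
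\end{lemma}

\begin{proof}
We first show that, with a constant which may depend on $s$,
\begin{equation}\label{eq:lower}
\|V\|\le C\|M_-V\|\qquad\text{for all }V\in\cH^6 .
\end{equation}
If this fails, there are $V_k=(E_k,H_k)\in\cH^6$ with $\|V_k\|=1$ such that $(F_k,F_k')=M_-V_k\to0$ in $L^2(\cC)^6$. We may assume that $V_k$ converges weakly in $L^2_{\loc}$ to an antiperiodic field $V$. Then $e^{-\tau x_3}V$ solves \eqref{eq:ME} in $D$. Lemma \ref{lem:system} and Proposition \ref{prop:apriori}, with $A=0$, show that $V=0$.

Consider the norm $|u|_{-1}=\big(\sum_{\xi\in\Lambda}|\xi|^{-2}|\hat u(\xi)|^2\big)^{1/2}$, which is equivalent to the dual norm of $\cH$. A sequence tending weakly to zero in $L^2(\cC)$ tends to zero in this norm. By duality, multiplication by a periodic Lipschitz function is bounded in it. The equation $M_-V_k=(F_k,F_k')$ gives
\begin{align*}
\nabla\wedge E_k&=F_k'+\tau\be_3\wedge E_k+i\omega\mu H_k,\\
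\nabla\cdot E_k&=(i\omega\gamma)^{-1}(\nabla-\tau\be_3)\cdot F_k+(\tau\be_3-2\nabla f)\cdot E_k ,
\end{align*}
so both left-hand sides tend to zero in the norm $|\cdot|_{-1}$. By Parseval's identity,
\[
(2\pi)^{-3}\|E_k\|^2=|\nabla\wedge E_k|_{-1}^2+|\nabla\cdot E_k|_{-1}^2\to0 .
\]
In the same way $\|H_k\|\to0$. This contradicts $\|V_k\|=1$ and proves \eqref{eq:lower}.

By \eqref{eq:lower}, the functional $M_-V\mapsto\int_{\cC}J\cdot V\,dx$ is well defined and bounded on the subspace $M_-\cH^6$ of $L^2(\cC)^6$. Hence there is $R\in L^2(\cC)^6$ with
\[
\int_{\cC}R\cdot M_-V\,dx=\int_{\cC}J\cdot V\,dx\qquad\text{for all }V\in\cH^6 .
\]
Continue $R$ antiperiodically. Taking $V=\sum_{m\in\Z^3}(-1)^{m_3}\varphi(\,\cdot+2\pi m)$ with $\varphi\in C_c^\infty(\R^3)^6$ shows that $M_+R=J$.
\end{proof}

For the leading terms of our solutions, set
\begin{equation}\label{eq:ab}
\zeta=\tau\be_3+is\be_2,\qquad a=\be_3+\frac{i\tau}{s}\,\be_2,\qquad b=\frac\omega s\,\be_1 .
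\end{equation}

\begin{proposition}\label{prop:cgo}
Let $A=(a,b)$ or $A=(-b,a)$. Then \eqref{eq:ME} has a solution $(E,H)\in L^2_{\loc}(D)^6$ whose rescaled field has the form $U=e^{\tau x_3}(Ae^{isx_2}+r)$ with $r$ antiperiodic.
\end{proposition}

\begin{proof}
We have $\zeta\wedge a=i\omega b$ and $\zeta\wedge b=-i\omega a$, so $Ae^{\zeta\cdot x}$ solves \eqref{eq:ME} wherever $\gamma=\mu=1$. Thus $-M_+(Ae^{isx_2})$ vanishes in $D\setminus B$, and by \eqref{eq:change} it agrees in $D$ with a bounded antiperiodic field $J$. With $R$ from Lemma \ref{lem:solve}, the field $(E,H)=e^{\tau x_3}(Ae^{isx_2}+R)$ solves \eqref{eq:ME} in $D$. Rescaling alters it only inside $B$, so \eqref{eq:change} gives the stated form of $U$.
\end{proof}

\section{Uniqueness of the parameters}\label{sec:unique}

We return to the two media of Section \ref{sec:int} and first identify their scalar potentials.

\begin{proposition}\label{prop:q}
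We have $q_1^E=q_2^E$ and $q_1^H=q_2^H$.
\end{proposition}

\begin{proof}
Fix $\rho\in\R^3$. Proper rotations preserve $B$ and the form of \eqref{eq:ME}, so we may choose coordinates in which $\rho=|\rho|\be_1$. Let $0<\delta\le\frac16$. By Proposition \ref{prop:good}, there is an $s\ge\max(1/\delta,2\omega)$ that is $\delta$-good for the four matrices $Q_j$ and $e^{i\rho\cdot x}Q_j$, $j=1,2$.

Take either amplitude $A$ from Proposition \ref{prop:cgo}, and note that $|A|=\sqrt2$. Let $U_1$ be the corresponding rescaled field for the first medium, and let $U_2$ be given by Proposition \ref{prop:int}. The two agree outside $\Omega$. By \eqref{eq:change}, Lemma \ref{lem:system} and Proposition \ref{prop:apriori},
\[
U_j=e^{\tau x_3}(Ae^{isx_2}+r_j),\qquad r_j\in\cH^6,\qquad \|r_j\|_s\le6\sqrt2\,\delta\qquad(j=1,2).
\]
We apply \eqref{eq:int} with $\psi=e^{(i\rho-\zeta)\cdot x}$. Since $\zeta\cdot\zeta=-\omega^2$ and $\rho\cdot\zeta=0$, we have $(\Delta+\omega^2)\psi=-|\rho|^2\psi$. Moreover $\psi U_j=e^{i\rho\cdot x}(A+e^{-isx_2}r_j)$. Therefore
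\begin{align*}
\langle Q_2-Q_1,e^{i\rho\cdot x}\rangle A={}&\langle e^{i\rho\cdot x}Q_1,e^{-isx_2}r_1\rangle-\langle e^{i\rho\cdot x}Q_2,e^{-isx_2}r_2\rangle\\
&-|\rho|^2\int_\Omega e^{i\rho\cdot x-isx_2}(r_2-r_1)\,dx ,
\end{align*}
where matrices act on vectors in the usual way. The first two terms on the right are $O(\delta^2)$ by \eqref{eq:goodB}. The last is $O(|\rho|^2\delta)$, because $\|r_j\|\le C\|r_j\|_s$.

Now let $\delta\to0$, so that $s\to\infty$. By \eqref{eq:ab}, the two amplitudes tend to $(\theta,0)$ and $(0,\theta)$, where $\theta=\be_3+i\be_2$. Hence the constant matrix $\langle Q_2-Q_1,e^{i\rho\cdot x}\rangle$ annihilates both vectors. The Hessians in \eqref{eq:Q} contribute nothing, since
\[
\langle\nabla^2f_j,e^{i\rho\cdot x}\rangle\,\theta=-\rho\,(\rho\cdot\theta)\int_B f_j\,e^{i\rho\cdot x}\,dx=0,
\]
and likewise for $g_j$. The two diagonal blocks thus give
\[
\langle q_2^E-q_1^E,e^{i\rho\cdot x}\rangle=\langle q_2^H-q_1^H,e^{i\rho\cdot x}\rangle=0 .
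\]
These identities do not depend on the coordinates, and $\rho$ was arbitrary. The proposition follows from the injectivity of the Fourier transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Denote the common potentials by $q^E$ and $q^H$, and put $y_j=e^{f_j}$, $z_j=e^{g_j}$. The product rule gives $\Delta y_j=(\Delta f_j+\nabla f_j\cdot\nabla f_j)\,y_j$, and similarly for $z_j$. Since $\kappa_j^2=\omega^2y_j^2z_j^2$, this means that
\[
(\Delta+\omega^2)y_j=q^Ey_j+\omega^2y_j^3z_j^2,\qquad (\Delta+\omega^2)z_j=q^Hz_j+\omega^2y_j^2z_j^3 .
\]
The function $W=(y_1-y_2,\,z_1-z_2)$ is Lipschitz and supported in $\overline\Omega$. The differences $y_1^3z_1^2-y_2^3z_2^2$ and $y_1^2z_1^3-y_2^2z_2^3$ are linear combinations of its two components with bounded coefficients, which we may take to be zero outside $B$. Subtracting the equations, we obtain
\[
(\Delta+\omega^2)W=Q'W
\]
for a $2\times2$ matrix of potentials $Q'$. By Proposition \ref{prop:good}, some $s\ge\max(2,2\omega)$ is $\frac12$-good for $Q'$. By \eqref{eq:change}, the function $e^{-\tau x_3}W$ is antiperiodic on $D$. Proposition \ref{prop:apriori}, with $A=0$, now yields $W=0$.

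Thus $\gamma_1=y_1^2=y_2^2=\gamma_2$ and $\mu_1=z_1^2=z_2^2=\mu_2$. Taking real and imaginary parts of $\gamma_j$ gives $\varepsilon_1=\varepsilon_2$ and $\sigma_1=\sigma_2$.
\end{proof}

\end{document}
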